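\documentclass[11pt,twoside]{amsart}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}

\begin{document}
\title[Bonds and the Prym Map]{Bonds and the Indeterminacy of the Prym Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vologodsky's theorem that the Prym map to the
second Voronoi compactification is undefined exactly at the degenerations
of Friedman--Smith examples with at least four edges. The proof finds
these degenerations as minimal edge cuts of the dual graph.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

We work over an algebraically closed field of characteristic different
from~$2$. Let $\bar R_g$ be Beauville's moduli space \cite{B} of pairs
$(C,i)$. Here $C$ is a stable curve of genus $2g-1$, and $i$ is an
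involution each of whose fixed points is a node with both branches
preserved. Taking Prym varieties of smooth pairs defines the extended Prym
map $\bar R_g\dashrightarrow\bar A^{vor}_{g-1}$, a rational map to the
second Voronoi compactification of $A_{g-1}$.

Friedman and Smith \cite{FS} found points where this map is not regular.
Alexeev, Birkenhake and Hulek \cite{ABH} showed that regularity at $(C,i)$
is equivalent to a lattice condition, called (*). Vologodsky
\cite[Theorem 0.1]{V} then determined which curves violate (*), and so
obtained the following result.

\begin{thm}\label{thm:main}
The extended Prym map fails to be regular at $(C,i)\in\bar R_g$ if and
only if, for some $n\ge2$, the pair $(C,i)$ is a degeneration of a
Friedman--Smith example with $2n$ edges.
\end{thm}

A \emph{Friedman--Smith example with $2n$ edges} is a pair in $\bar R_g$
whose involution has no fixed points and whose curve has exactly two
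irreducible components, each invariant, which meet in $2n$ nodes. The
degenerations are the points in the closure of the locus of such pairs.

Our proof has the same two geometric inputs as that of \cite{V}: the
criterion of \cite{ABH} and the equivariant smoothing of nodes. No result
of \cite{V} is assumed. The criterion was reproved in \cite{CGHL}, but for
the passage from it to Theorem~\ref{thm:main} both \cite{CGHL} and the
recent paper \cite{Zak} refer to \cite{V}, and we know of no other proof.

Condition (*) concerns linearly independent sets of edge coordinates.
Following \cite{V}, we remove the corresponding edges and their conjugates
from the dual graph and look for cycles that give the dual basis.
Vologodsky first computes ranks of anti-invariant homology to show that
the remaining components are invariant. He then follows a cycle through
these components to build two invariant subgraphs. Finally he enlarges the
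subgraphs in three stages until they exhibit a Friedman--Smith
degeneration \cite[Lemma 1.2]{V}.

We replace these three steps by one observation (Lemma~\ref{lem:key}):
\emph{every minimal cut among the removed edges is already of
Friedman--Smith type}. Indeed, a cut is a linear relation between edge
coordinates, and independence forces this relation to be symmetric under
the involution. What remains is the classical argument with fundamental
cycles that underlies the extension of the Torelli map (see \cite{AB}).

The invariance in Lemma~\ref{lem:key} is the counterpart for cuts of
Vologodsky's first step. It is also closely related to Zaslavsky's
matroid of a signed graph \cite{Zas}, which is applied to Prym varieties
in \cite{RZ}; we need no matroid theory. For the easy direction of the
theorem we keep the parity argument of \cite{V}. The last section
recovers the other theorem of \cite{V}, on condition (**).

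\section{Preliminary results}

Let $\Gamma$ be the dual graph of $C$. It is connected and may have loops
and multiple edges. As in \cite{V}, a vertex or an edge is called
\emph{bold} if $i$ fixes it and \emph{ordinary} otherwise. Since $i$
reverses no edge, we can orient $\Gamma$ so that $i$ preserves the
orientation. For an edge $e$, let $z_e$ be the linear function on
$C_1(\Gamma,\RR)$ that gives the coefficient of $e$.

A \emph{bond} is an inclusion-minimal set of edges whose removal
disconnects $\Gamma$. Putting back any one of its edges reconnects the
graph. Hence removing a bond leaves exactly two components, and the bond
consists of the edges between them. Their vertex sets are the
\emph{sides} of the bond. A cycle leaves a set $W$ of vertices as often
as it enters it, so
\begin{equation}\label{eq:cut}
\delta_W:=\sum_{e\text{ leaves }W}z_e-\sum_{e\text{ enters }W}z_e
\quad\text{vanishes on }H_1(\Gamma,\RR).
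\end{equation}

We say that a bond is a \emph{Friedman--Smith bond} if its edges are
ordinary and each of its sides is invariant under $i$. Such a bond is a
union of pairs $\{e,ie\}$, and the two edges of a pair start on the same
side. The next lemma is the usual translation from curves to graphs,
which is also used in \cite{V} and \cite[Section 3.3]{Zak}.

\begin{lem}\label{lem:graph}
The pair $(C,i)$ is a degeneration of a Friedman--Smith example with $2n$
edges if and only if $\Gamma$ has a Friedman--Smith bond with $2n$ edges.
\end{lem}

\begin{proof}
The universal deformation of $C$ has a smooth base. Near the node $e$ it
has the form $xy=t_e$, and the $t_e$ are part of a coordinate system
\cite[\S1]{DM}. At a bold node $i$ acts by $(x,y)\mapsto(-x,-y)$, so we
may choose coordinates in which $i$ acts linearly on the base, with
$i^*t_e=t_{ie}$ for all $e$. The deformations of the pair $(C,i)$ form
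the fixed locus, which has one independent parameter $t_e=t_{ie}$ for
each orbit of nodes. Thus any invariant set of nodes can be smoothed
while the others are kept, and this creates no fixed points. So the dual
graphs of pairs degenerating to $(C,i)$ are exactly the contractions of
$\Gamma$ along invariant sets of edges.

If such a contraction is the graph of a Friedman--Smith example, then the
preimages of its two vertices are connected and invariant, and the $2n$
edges between them form a Friedman--Smith bond. Conversely, smoothing all
nodes outside a Friedman--Smith bond turns each side into a smooth
connected invariant curve, and gives a Friedman--Smith example.
\end{proof}

\section{Condition (*)}

For a cycle $c\in H_1(\Gamma,\ZZ)$ put $c^-=\frac12(c-ic)$. These
elements form a lattice $X^-\subset H_1(\Gamma,\RR)$. Let $d$ be its
rank. We have
\begin{equation}\label{eq:minus}
z_e(c^-)=\tfrac12\bigl(z_e(c)-z_{ie}(c)\bigr).
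\end{equation}
In particular $z_{ie}=-z_e$ on $X^-$, and $z_e$ vanishes on $X^-$ if $e$
is bold. Linear independence of the $z_e$ will always refer to their
restrictions to $X^-\otimes\RR$. These restrictions span the dual space.

Simple cycles generate $H_1(\Gamma,\ZZ)$, and on them \eqref{eq:minus}
takes values in $\{0,\pm\frac12,\pm1\}$. So $z_e(X^-)$ is $0$, $\ZZ$ or
$\frac12\ZZ$. Put $m_e=1$ in the second case and $m_e=2$ in the third.
Condition (*) says that the nonzero functions $m_ez_e$ give a
\emph{dicing} of $X^-$. This means that a point of $X^-\otimes\RR$ lies
in $X^-$ whenever $d$ independent ones among them take integer values at
it. Equivalently:

\medskip
\noindent (*)\quad
\emph{If $z_{e_1},\dots,z_{e_d}$ are linearly independent, then the basis
of $X^-\otimes\RR$ dual to $m_{e_1}z_{e_1},\dots,m_{e_d}z_{e_d}$ lies in
$X^-$.}
\medskip

\noindent
This condition does not depend on the choice of invariant orientation.

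\begin{thm}[{\cite[Theorem 3.2]{ABH}}]\label{thm:ABH}
The extended Prym map is regular in a neighborhood of $(C,i)$ if and only
if {\rm(*)} holds.
\end{thm}

We begin with the easy direction of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:easy}
If $\Gamma$ has a Friedman--Smith bond with at least four edges, then
{\rm(*)} fails.
\end{prop}

\begin{proof}
Let the bond be $\{e_1,ie_1,\dots,e_n,ie_n\}$ with $n\ge2$, oriented so
that all its edges leave the side $W$. Both sides are connected. So for
any two distinct edges $e,f$ of the bond there is a simple cycle $c(e,f)$
that leaves $W$ along $e$, returns along $f$, and uses no other edge of
the bond.

By \eqref{eq:minus}, $z_{e_j}(c(e_k,ie_k)^-)$ is $1$ for $j=k$ and $0$
otherwise, so $z_{e_1},\dots,z_{e_n}$ are independent. For $j\ne k$ we
have $z_{e_k}(c(e_k,e_j)^-)=\frac12$, so $m_{e_1}=\dots=m_{e_n}=2$.
Extend to an independent set $z_{e_1},\dots,z_{e_d}$, and let $x$ be the
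first vector of the dual basis in (*). Then
$\sum_{k=1}^nz_{e_k}(x)=\frac12$. But \eqref{eq:cut} and
\eqref{eq:minus} give
\[
\sum_{k=1}^nz_{e_k}(c^-)=\sum_{k=1}^nz_{e_k}(c)\in\ZZ
\qquad\text{for all }c\in H_1(\Gamma,\ZZ).
\]
Hence $x\notin X^-$.
\end{proof}

For the other direction, fix linearly independent
$z_{e_1},\dots,z_{e_d}$ and put
\[
S=\{e_1,ie_1,\dots,e_d,ie_d\}.
\]
Since $z_{ie}=-z_e$ on $X^-$, these are $2d$ distinct ordinary edges.

\begin{lem}\label{lem:key}
Every bond contained in $S$ is a Friedman--Smith bond.
\end{lem}

\begin{proof}
Let $W$ be a side of the bond and write
$\delta_W=\sum_k(a_kz_{e_k}+b_kz_{ie_k})$. On $X^-$ the relation
\eqref{eq:cut} reads $\sum_k(a_k-b_k)z_{e_k}=0$. Therefore $a_k=b_k$ for
all $k$, that is, $\delta_{iW}=\delta_W$. The function $\delta_W$ on
$C_1(\Gamma,\RR)$ determines $W$: its nonzero coefficients give the bond,
and their signs give the side. Hence $iW=W$.
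\end{proof}

\begin{prop}\label{prop:converse}
If $\Gamma$ has no Friedman--Smith bond with at least four edges, then
{\rm(*)} holds.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:key}, every bond contained in $S$ is a pair
$\{e_j,ie_j\}$. Number the edges so that the pairs which are bonds are
those with $j\le r$, where $0\le r\le d$. Then
\[
S'=S\setminus\{ie_1,\dots,ie_r\}
\]
contains no bond, so $\Gamma\setminus S'$ is connected. For $k=1,\dots,d$,
close up $e_k$ to a cycle $c_k$ by a path in $\Gamma\setminus S'$. We
claim that $c_1^-,\dots,c_d^-\in X^-$ is the dual basis in (*). By
construction $z_{e_j}(c_k)$ is $1$ for $j=k$ and $0$ otherwise, so it is
enough to check that
\[
m_{e_j}z_{e_j}(c_k^-)=z_{e_j}(c_k)\qquad\text{for all }j,k.
\]

If $j>r$, then $ie_j\in S'$ occurs in no $c_k$, so
$z_{e_j}(c_k^-)=\frac12z_{e_j}(c_k)$ by \eqref{eq:minus}. Taking $k=j$
shows that $m_{e_j}=2$.

If $j\le r$, then \eqref{eq:cut} for the Friedman--Smith bond
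$\{e_j,ie_j\}$ says that $z_{e_j}+z_{ie_j}$ vanishes on cycles. By
\eqref{eq:minus}, $z_{e_j}(c^-)=z_{e_j}(c)\in\ZZ$ for every
$c\in H_1(\Gamma,\ZZ)$, and so $m_{e_j}=1$.

In both cases the required equality holds.
\end{proof}

By Propositions~\ref{prop:easy} and~\ref{prop:converse}, condition (*)
fails exactly when $\Gamma$ has a Friedman--Smith bond with at least four
edges. Together with Theorem~\ref{thm:ABH} and Lemma~\ref{lem:graph},
this gives Theorem~\ref{thm:main}.

\section{Condition (**)}

The stronger condition (**) of \cite{ABH} asks that the hyperplanes
$z_e=n$, for $z_e$ nonzero on $X^-$ and $n\in\ZZ$, give a dicing of
$2X^-$. Equivalently:

\medskip
\noindent (**)\quad
\emph{If $z_{e_1},\dots,z_{e_d}$ are linearly independent, then the basis
of $X^-\otimes\RR$ dual to $2z_{e_1},\dots,2z_{e_d}$ lies in $X^-$.}
\medskip

\noindent
Vologodsky's description of it \cite[Theorem 3.1]{V} comes from the case
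$r=0$ of the argument above.

\begin{thm}
For $(C,i)\in\bar R_g$, each of the statements below implies the other
two.
\begin{enumerate}
\item[(i)] There is no $n\ge1$ for which $(C,i)$ is a degeneration of a
Friedman--Smith example with $2n$ edges.
\item[(ii)] The pair satisfies {\rm(*)}, and $m_e=2$ whenever $z_e$ is
nonzero on $X^-$.
\item[(iii)] The pair satisfies {\rm(**)}.
\end{enumerate}
\end{thm}

\begin{proof}
Every $z_e$ that is nonzero on $X^-$ belongs to an independent set
$z_{e_1},\dots,z_{e_d}$. By Lemma~\ref{lem:graph}, statement (i) says
that $\Gamma$ has no Friedman--Smith bond.

\emph{(i) implies (ii).} Proposition~\ref{prop:converse} gives (*). In
its proof $r=0$, so all $m_{e_j}$ equal $2$.

\emph{(ii) implies (i).} By Proposition~\ref{prop:easy}, a
Friedman--Smith bond would be a single pair $\{e,ie\}$. Then
$z_e(c^-)=z_e(c)$ for every cycle $c$, by \eqref{eq:cut} and
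\eqref{eq:minus}. Since both sides are connected, some simple cycle
passes through $e$. Hence $z_e(X^-)=\ZZ$, contrary to (ii).

\emph{(ii) is equivalent to (iii).} Under (**), every nonzero $z_e$ takes
the value $\frac12$ on $X^-$, so all $m_e$ equal $2$. When all $m_e$
equal $2$, conditions (*) and (**) coincide.
\end{proof}

\end{document}
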